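\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Bset}{\mathbb{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{W}^{1,m}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Ehet}{\mathfrak{E}^{1,m}_{\mathrm{het}}}
\newcommand{\Etop}{\mathfrak{E}^{1,m}_{\mathrm{top}}}
\newcommand{\Edisp}{\mathfrak{E}^{1,m}_{\mathrm{disp}}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
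\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{A short proof of the heterotopic energy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D15 (46E35, 46T10)}

\begin{document}

\begin{abstract}
Detaille and Van Schaftingen proved that the least critical Sobolev energy needed to
approximate a mapping from within a prescribed homotopy class is the energy of that mapping
plus the energy of one optimal bubble. We give a short proof, for the same domains and targets,
that involves no analysis of concentration and no computation in homotopy groups.
The bubbles are written down explicitly by truncating the difference between the
approximating map and its limit.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\M\) and \(\N\) be compact Riemannian manifolds without boundary, with \(\M\) connected%
\footnote{Connectedness is tacit in \cite{DVS}, where bubbles are moved along paths of \(\M\).
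A disconnected domain has to be treated one component at a time.}
and of dimension \(m \ge 2\). Writing \(\simeq\) for free homotopy, the
\emph{heterotopic energy} of \(u, v \in \Cont(\M,\N)\) is
\[
 \Ehet(u,v) \coloneqq \inf \Bigl\{ \liminf_{j\to\infty} \int_\M \abs{\D v_j}^m \Bigm|
 v_j \in \Cont^\infty(\M,\N),\ v_j \simeq v,\ v_j \to u \text{ a.e.} \Bigr\}.
\]
Detaille and Van Schaftingen \cite{DVS} introduced this quantity and expressed it through
the following notions. If a continuous map \(w\) agrees with \(u\) outside a small closed
geodesic ball \(K\), then placing \(u|_K\) and \(w|_K\) on the two hemispheres of \(\Sset^m\)
defines a free homotopy class \([u,w,K]\) of maps from \(\Sset^m\) to \(\N\), the
\emph{topological disparity}. The \emph{topological energy} of such a class \(\sigma\) and the
\emph{disparity energy} are
\begin{gather}
 \Etop(\sigma) \coloneqq \inf \Bigl\{ \int_{\Sset^m} \abs{\D f}^m \Bigm|
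 f \in \sigma \text{ is smooth} \Bigr\}, \notag\\
 \label{eq_disp}
 \Edisp(u,v) \coloneqq \inf \bigl\{ \Etop([u,w,K]) \bigm|
 w \simeq v \text{ and } w = u \text{ in } \M \setminus K \bigr\}.
\end{gather}
In \eqref{eq_disp} both \(K\) and \(w\) vary, and \(\inf \varnothing = \infty\).

The purpose of this note is to give a simpler proof of their main result
\cite[Theorem 1.1]{DVS}. We state it under the weaker regularity assumptions of
\cite[Theorem 5.6]{DVS}.

\begin{theorem}[Detaille and Van Schaftingen]
\label{thm_main}
If \(u \in (\Cont \cap \Sob)(\M,\N)\) and \(v \in \Cont(\M,\N)\), then
\begin{equation}
\label{eq_main}
 \Ehet(u,v) = \int_\M \abs{\D u}^m + \Edisp(u,v).
\end{equation}
This quantity is finite if and only if \(u\) and \(v\) are homotopic on the
\((m-1)\)-dimensional skeleton of a smooth triangulation of \(\M\).
\end{theorem}

The necessity of the condition on the skeleton goes back to White \cite{White} and to Hang
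and Lin \cite{HangLin}. The splitting of homotopy classes along sequences of bounded energy
was studied by Sacks and Uhlenbeck \cite{SacksUhlenbeck} and by Duzaar and Kuwert
\cite{DuzaarKuwert}. Frank and Ivanisvili \cite{FrankIvanisvili} have since used the results
of \cite{DVS} to compute the directed distance between degree classes on spheres.

The main difficulty in Theorem~\ref{thm_main} is the lower estimate. In \cite{DVS} it follows
from a bubbling theorem. The large atoms of the limiting energy measure are cut out by a
small-energy extension lemma, the resulting map is shown to be homotopic to \(u\), and the errors
are absorbed through the discreteness of the range of \(\Etop\). The bubbles are then moved and
merged by a calculus of based homotopy classes.

We use none of these steps. We cover \(\M\) by small balls \(B_i\), centred at \(a_i\), on whose
boundaries \(v_j\) is close to \(u\). After shortening the vector \(v_j - u\) by \(\delta\), the
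difference vanishes on all these boundaries, and so it falls apart into disjoint pieces:
\[
 v_j = u + h_1 + \dotsb + h_I + O(\delta), \qquad h_i = 0 \text{ outside } B_i.
\]
Up to a projection onto \(\N\), \emph{the bubbles are the maps \(u(a_i) + h_i\)}. There is no
need to know how many they are or which of them are trivial, because their energies add up with
a multiplicative error that does not depend on \(I\). They live on a set of vanishing measure, so
the energy of \(u\) is still available on the complement. The topological part of the proof
reduces to one insertion formula (Proposition~\ref{prop_insertion}), which yields the triangle
inequality for \(\Edisp\), the finiteness criterion and the upper estimate.

Several ingredients are borrowed. The upper estimate follows the insertion strategy of
\cite{DVS}. The homotopy invariance of \(\Edisp\), the negligible cost of a long neck and the
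triangle inequality have counterparts in \cite[Lemma 4.8, Propositions 4.15 and 4.17]{DVS};
we prove them here in the form we need. The selection of good spheres is the Fubini argument of
\cite{White}. Truncating the difference between a sequence and its limit is a familiar device for
nonlinear elliptic equations \cite{BoccardoMurat}, and our splitting of the energy is in the
spirit of \cite{BrezisLieb}. Adding a difference of maps to a third map and projecting also
occurs in \cite{FrankIvanisvili}, as a way to reduce their problem to the bubbling theorem.

Theorem~\ref{thm_main} is proved in \S\S\ref{sec_disp}--\ref{sec_lower}. Besides elementary
facts on Sobolev spaces and homotopies, the proof quotes only the homotopy extension property and
the disk theorem. The supplementary \S\ref{sec_sobolev} removes the continuity assumption on
\(u\). The bubbling theorem \cite[Theorems 1.5 and 5.1]{DVS} is a separate result, which we
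neither use nor reprove.

\section{The disparity energy}
\label{sec_disp}

\subsection{Truncation}

We embed \(\N\) isometrically in \(\Rset^\nu\) and denote by \(\Pi\) the nearest-point projection
onto \(\N\). We fix \(\delta_0 \in (0,1)\) below the injectivity radius of \(\M\) and such that
\(\Pi\) is smooth within distance \(3\delta_0\) of \(\N\). Throughout, \(0 < \delta \le \delta_0\),
and constants \(C\) depend only on \(\M\) and \(\N\). Since \(\D\Pi\) is an orthogonal projection
at the points of \(\N\), every Sobolev map \(g\) satisfies
\begin{equation}
\label{eq_projection}
 \abs{\D(\Pi \circ g)} \le (1 + C\delta) \abs{\D g}
 \qquad \text{if } \dist(g,\N) \le 2\delta.
\end{equation}
By mollifying and projecting, every map in \(\Cont \cap \Sob\) is a limit of smooth maps, both
uniformly and in \(\Sob\). The competitors in \(\Ehet\) and \(\Etop\) may therefore be taken in
\(\Cont \cap \Sob\).

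For \(z \in \Rset^\nu\) we set
\[
 T_\delta(z) \coloneqq \bigl(1 - \delta/\abs{z}\bigr)_+ \, z, \qquad T_\delta(0) \coloneqq 0.
\]
The map \(T_\delta\) is \(1\)-Lipschitz, vanishes when \(\abs{z} \le \delta\), and satisfies
\(\abs{T_\delta(z) - z} \le \delta\). Hence, for every Sobolev map \(g\),
\begin{equation}
\label{eq_truncation}
 \abs{\D(T_\delta \circ g)} \le \abs{\D g}\, \mathbf{1}_{\{\abs{g} > \delta\}}
 \qquad \text{almost everywhere.}
\end{equation}

\begin{lemma}
\label{lem_truncation}
Let \(u, v\) be continuous maps from \(\M\), or from \(\Sset^m\), to \(\N\). Then the map
\(w \coloneqq \Pi(u + T_\delta(v-u))\) is homotopic to \(v\), satisfies
\(\abs{w - v} \le 2\delta\), and equals \(u\) wherever \(\abs{v-u} \le \delta\).
\end{lemma}

\begin{proof}
For \(0 \le s \le \delta\), the map \(u + T_s(v-u)\) is within distance \(s\) of \(v\). Its
projection is thus defined and within distance \(2s\) of \(v\), and it provides the homotopy.
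\end{proof}

When \(u\) is the constant \(v(a)\), we call \(w\) the \emph{\(\delta\)-flattening of \(v\) at
\(a\)}. It is constant near \(a\), and if \(v \in \Sob\), then
\(\abs{\D w} \le (1 + C\delta)\abs{\D v}\) by \eqref{eq_projection} and \eqref{eq_truncation}.

\subsection{Invariance of the disparity energy}

A \emph{disk} \(K \subset \M\) is the image of a smooth embedding
\(\phi \colon \overline{\Bset^m} \to \M\) of the closed unit ball. We identify \(\Sset^m\) with
\(\Rset^m \cup \{\infty\}\) by stereographic projection, which is conformal and so preserves
the energy. If \(u, w \in \Cont(K,\N)\) agree on \(\partial K\), then \([u,w,K]\) is the free
homotopy class of
\[
 x \mapsto
 \begin{cases}
  w(\phi(x)) & \text{if } \abs{x} \le 1,\\
  u(\phi(x/\abs{x}^2)) & \text{if } \abs{x} \ge 1.
 \end{cases}
\]
Any other identification of \(K\) with the two hemispheres changes this map by a homeomorphism
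of \(\Sset^m\). Such a homeomorphism is homotopic to an isometry, so \(\Etop([u,w,K])\) is
unaffected. Using the map above as a competitor, we get
\begin{equation}
\label{eq_competitor}
 \Etop([u,w,K]) \le \int_{\Bset^m} \abs{\D(w \circ \phi)}^m
 \qquad \text{if \(u\) is constant on \(K\) and } w \circ \phi \in \Sob.
\end{equation}
A geodesic ball \(\bar{B}_r(a)\) with \(r \le \delta\) will always be parametrized by
\(\phi(x) = \exp_a(rx)\). For every Sobolev map \(g\), we then have
\begin{equation}
\label{eq_chart}
 \frac{1}{1 + C\delta} \int_{B_r(a)} \abs{\D g}^m
 \le \int_{\Bset^m} \abs{\D(g \circ \phi)}^m
 \le (1 + C\delta) \int_{B_r(a)} \abs{\D g}^m.
\end{equation}

Given \(u, v \in \Cont(\M,\N)\) and a disk \(K\), we call \(w \in \Cont(\M,\N)\)
\emph{admissible} if \(w \simeq v\) and \(w = u\) in \(\M \setminus K\). When \(u\) is smooth, one
obtains the same disparities from smooth admissible maps alone: replace \(w\) by \(\Pi(u + k)\),
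where \(k\) is smooth, supported in the interior of \(K\) and uniformly close to \(w - u\).

We use two textbook facts. The \emph{homotopy extension property}
\cite[Proposition 0.16]{Hatcher} says that, given a continuous map on a CW complex, any homotopy
of its restriction to a subcomplex extends to a homotopy of the map. The \emph{disk theorem}
\cite[Chapter 8, Theorem 3.1]{Hirsch} implies that any disk in the connected manifold \(\M\) is
mapped onto any other one by a diffeomorphism of \(\M\) isotopic to the identity. (Its orientation
hypothesis can be met by reflecting one parametrization.)

\begin{lemma}
\label{lem_invariance}
For every disk \(K\), the energy \(\Edisp(u,v)\) is the infimum of \(\Etop([u,w,K])\) over all
admissible \(w\). It depends only on the homotopy classes of \(u\) and \(v\).
\end{lemma}

\begin{proof}
Denote this infimum by \(d_K(u,v)\). It depends on \(v\) only through its homotopy class. Let
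\((u_t)_{t \in [0,1]}\) be a homotopy with \(u_0 = u\), and let \(w\) be admissible. The homotopy
extension property for \((K,\partial K)\) gives a homotopy \((w_t)\) with \(w_0 = w\) and
\(w_t = u_t\) outside \(K\). The class \([u_t,w_t,K]\) does not depend on \(t\), so
\(d_K(u_1,v) \le d_K(u_0,v)\). Reversing the homotopy gives equality.

If \(K'\) is another disk, take a diffeomorphism \(\psi\) isotopic to the identity with
\(\psi(K') = K\). Composing all maps with \(\psi\), we get
\(d_K(u,v) = d_{K'}(u \circ \psi, v \circ \psi) = d_{K'}(u,v)\).
\end{proof}

\subsection{Inserting a bubble}

By Lemma~\ref{lem_invariance} and flattening, we are free to make \(u\) constant on a disk. The
disparity energy then takes a simpler form.

\begin{proposition}
\label{prop_insertion}
If \(u, v \in \Cont(\M,\N)\) and \(u\) is constant on the disk \(K = \phi(\overline{\Bset^m})\),
then
\[
 \Edisp(u,v) = \inf \Bigl\{ \int_{\Bset^m} \abs{\D(w \circ \phi)}^m \Bigm|
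 w \text{ is admissible and Lipschitz on } K \Bigr\}.
\]
\end{proposition}

\begin{proof}
The inequality \(\le\) follows from Lemma~\ref{lem_invariance} and \eqref{eq_competitor}. For the
converse, let \(w\) be admissible and let \(f \in [u,w,K]\) be smooth. We flatten \(f\) at
\(\infty\), which raises its energy by an arbitrarily small amount, and then compose it with a
dilation. We may thus assume that \(f\) is Lipschitz and constant outside \(\Bset^m\).

The map \(f\) is freely homotopic to the extension of \(w \circ \phi\) by a constant. Since
collapsing \(\Sset^m \setminus \Bset^m\) to a point is a homotopy equivalence, there is a homotopy
\(g_t \colon \overline{\Bset^m} \to \N\) from \(g_0 = w \circ \phi\) to \(g_1 = f\) such that each
\(g_t\) has a constant value \(\zeta(t)\) on \(\partial \Bset^m\). For \(0 < \lambda < 1\), the
formula
\[
 f_t(x) \coloneqq
 \begin{cases}
  g_t(x/\lambda^t) & \text{if } \abs{x} \le \lambda^t,\\
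  \zeta(\log\abs{x}/\log\lambda) & \text{if } \lambda^t \le \abs{x} \le 1
 \end{cases}
\]
defines a homotopy from \(w \circ \phi\) to \(f_1\) relative to \(\partial \Bset^m\). In \(f_1\) we
replace \(\zeta\) by a smooth path that is homotopic to it with fixed endpoints and independent of
\(\lambda\). The map equal to \(f_1 \circ \phi^{-1}\) in \(K\) and to \(u\) elsewhere is then
admissible and Lipschitz on \(K\), and
\[
 \int_{\Bset^m} \abs{\D f_1}^m
 = \int_{\Sset^m} \abs{\D f}^m
 + \frac{\abs{\Sset^{m-1}}}{\abs{\log \lambda}^{m-1}} \int_0^1 \abs{\zeta'}^m.
\]
Since \(m \ge 2\), the last term tends to \(0\) as \(\lambda \to 0\).
\end{proof}

\begin{corollary}
\label{cor_triangle}
For all \(u, v, z \in \Cont(\M,\N)\), we have \(\Edisp(u,z) \le \Edisp(u,v) + \Edisp(v,z)\).
\end{corollary}

\begin{proof}
We may assume that the right-hand side is finite and that \(u\) is constant on a disk
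\(K = \phi(\overline{\Bset^m})\). Take two disjoint closed balls \(U_1, U_2 \subset \Bset^m\),
parametrize the disks \(\phi(U_i)\) by composing \(\phi\) with similarities, and let
\(\varepsilon > 0\). By Proposition~\ref{prop_insertion}, we can modify \(u\) in \(\phi(U_1)\) to
get \(w_1 \simeq v\) with
\[
 \int_{U_1} \abs{\D(w_1 \circ \phi)}^m \le \Edisp(u,v) + \varepsilon.
\]
As \(w_1\) is still constant on \(\phi(U_2)\), we can modify it there to get \(w_2 \simeq z\) with
\[
 \int_{U_2} \abs{\D(w_2 \circ \phi)}^m \le \Edisp(w_1,z) + \varepsilon
 = \Edisp(v,z) + \varepsilon.
\]
Now \(w_2 = u\) outside \(K\), and the energy of \(w_2 \circ \phi\) is the sum of these two
integrals. Proposition~\ref{prop_insertion} applied to \(K\) concludes the proof.
\end{proof}

\section{Finiteness criterion}

Let \(\M^{m-1}\) be the \((m-1)\)-dimensional skeleton of any smooth triangulation of \(\M\).

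\begin{proposition}
\label{prop_finite}
For \(u, v \in \Cont(\M,\N)\), we have \(\Edisp(u,v) < \infty\) if and only if
\(u|_{\M^{m-1}} \simeq v|_{\M^{m-1}}\).
\end{proposition}

\begin{proof}
If \(\Edisp(u,v) < \infty\), then Lemma~\ref{lem_invariance}, applied to a disk that does not meet
\(\M^{m-1}\), gives \(w \simeq v\) with \(w = u\) on \(\M^{m-1}\).

Conversely, if the restrictions are homotopic, the homotopy extension property gives
\(w \simeq v\) with \(w = u\) on \(\M^{m-1}\). By Lemma~\ref{lem_truncation}, we may assume that
\(w = u\) near \(\M^{m-1}\). Each open \(m\)-simplex is diffeomorphic to \(\Rset^m\), so \(w = u\)
outside finitely many disjoint disks. We pass from \(u\) to \(w\) one disk at a time. Each step has
finite disparity energy, because every homotopy class contains a smooth map, and
Corollary~\ref{cor_triangle} applies.
\end{proof}

\section{Upper estimate}

\begin{proposition}
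\label{prop_upper}
If \(u \in (\Cont \cap \Sob)(\M,\N)\) and \(v \in \Cont(\M,\N)\), then
\[
 \Ehet(u,v) \le \int_\M \abs{\D u}^m + \Edisp(u,v).
\]
\end{proposition}

\begin{proof}
Assume that \(\Edisp(u,v) < \infty\) and fix \(a \in \M\). The \(\delta\)-flattening of \(u\) at
\(a\) is homotopic to \(u\) and constant on some ball \(\bar{B}_r(a)\) with \(r \le \delta\). By
Proposition~\ref{prop_insertion} and \eqref{eq_chart}, it can be modified in this ball into a map
\(v_\delta \in \Cont \cap \Sob\) with \(v_\delta \simeq v\) and
\[
 \int_\M \abs{\D v_\delta}^m
 \le (1 + C\delta) \Bigl( \int_\M \abs{\D u}^m + \Edisp(u,v) + \delta \Bigr).
\]
Since \(\abs{v_\delta - u} \le 2\delta\) outside \(B_\delta(a)\), it remains to let
\(\delta \to 0\).
\end{proof}

\section{Lower estimate}
\label{sec_lower}

The following inequality for a single pair of maps takes the place of the bubbling analysis.
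Its constant does not depend on the number of balls.

\begin{proposition}
\label{prop_key}
Let \(u, v \in (\Cont \cap \Sob)(\M,\N)\). Assume that \(\M\) is covered by open geodesic balls
\(B_1, \dotsc, B_I\), with centres \(a_i\) and radii at most \(\delta\), such that
\[
 \abs{u - u(a_i)} \le \delta \ \text{ in } B_i
 \qquad\text{and}\qquad
 \abs{v - u} < \delta \ \text{ on } \partial B_i.
\]
Then
\[
 \Edisp(u,v) \le (1 + C\delta) \int_{\{\abs{v-u} > \delta\}} \abs{\D v - \D u}^m.
\]
\end{proposition}

\begin{proof}
The map \(h \coloneqq T_\delta(v-u)\) vanishes near each \(\partial B_i\). The sets
\(Q_i \coloneqq B_i \setminus \bigcup_{k < i} B_k\) form a partition of \(\M\), and their
boundaries lie in \(\bigcup_k \partial B_k\). Hence \(h_i \coloneqq h \mathbf{1}_{Q_i}\) coincides
locally with \(h\) or with \(0\). It thus belongs to \(\Cont \cap \Sob\), and
\(\D h_i = \mathbf{1}_{Q_i} \D h\). For \(0 \le i \le I\), we set
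\[
 w_i \coloneqq \Pi\Bigl(u + \sum_{k > i} h_k\Bigr).
\]
At each point the argument of \(\Pi\) is \(u\) or \(u + h\), so it is within distance \(\delta\)
of \(\N\). We have \(w_I = u\) and, by Lemma~\ref{lem_truncation}, \(w_0 \simeq v\).

The maps \(w_i\) and \(w_{i-1}\) agree outside \(B_i\). On \(\bar{B}_i\), all the \(h_k\) with
\(k > i\) vanish, so that \(w_i = u\) and \(w_{i-1} = \Pi(u + h_i)\) there. Let
\(u_t \coloneqq (1-t)u + t u(a_i)\) on \(\bar{B}_i\), for \(t \in [0,1]\). Both \(u_t\) and
\(u_t + h_i\) are within distance \(2\delta\) of \(\N\), and they agree on \(\partial B_i\). The
class \([\Pi(u_t), \Pi(u_t + h_i), \bar{B}_i]\) is thus defined and independent of \(t\), whence
\[
 [w_i, w_{i-1}, \bar{B}_i] = [u(a_i), \Pi(u(a_i) + h_i), \bar{B}_i].
\]
By \eqref{eq_competitor}, \eqref{eq_chart} and \eqref{eq_projection}, it follows that
\[
 \Edisp(w_i, w_{i-1}) \le \Etop([w_i, w_{i-1}, \bar{B}_i])
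 \le (1 + C\delta) \int_{Q_i} \abs{\D h}^m.
\]
We sum over \(i\) and conclude by Corollary~\ref{cor_triangle} and \eqref{eq_truncation}.
\end{proof}

Suitable balls are provided by a classical slicing argument.

\begin{lemma}
\label{lem_spheres}
Let \(v_j \in \Cont^\infty(\M,\N)\) have bounded energies and converge to \(u\) almost everywhere.
If \(a \in \M\) and \(R \subset (0,\delta_0)\) has positive measure, then there is \(s \in R\) such
that \(\norm{v_j - u}_{\Leb^\infty(\partial B_s(a))} \to 0\) along a subsequence.
\end{lemma}

\begin{proof}
By Fubini's theorem and Fatou's lemma, for almost every \(s \in R\) we have \(v_j \to u\) almost
everywhere on \(\partial B_s(a)\) and
\(\liminf_{j} \int_{\partial B_s(a)} \abs{\D v_j}^m < \infty\). Since this sphere has dimension
\(m - 1 < m\), the space \(\Sob(\partial B_s(a))\) embeds compactly in \(\Cont(\partial B_s(a))\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
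In view of Propositions~\ref{prop_finite} and~\ref{prop_upper}, only the inequality \(\ge\) in
\eqref{eq_main} is left. Let \(v_j \simeq v\) be smooth maps such that \(v_j \to u\) almost
everywhere and \(\int_\M \abs{\D v_j}^m \to L < \infty\). Then \(\D v_j \rightharpoonup \D u\)
weakly in \(\Leb^m\).

Fix \(\delta\). Choose \(r \le \delta/2\) such that \(\abs{u - u(a)} \le \delta\) in
\(B_{2r}(a)\) for every \(a \in \M\), and cover \(\M\) by finitely many balls \(B_r(a_i)\).
Applying Lemma~\ref{lem_spheres} to each centre in turn, we find radii \(s_i \in (r,2r)\) and a
subsequence that converges to \(u\) uniformly on all the spheres \(\partial B_{s_i}(a_i)\). For
large \(j\) in this subsequence, Proposition~\ref{prop_key} gives
\begin{equation}
\label{eq_applied}
 \Edisp(u,v) = \Edisp(u,v_j) \le (1 + C\delta) \int_{A_j} \abs{\D v_j - \D u}^m,
 \qquad A_j \coloneqq \{\abs{v_j - u} > \delta\}.
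\end{equation}
The measure of \(A_j\) tends to \(0\). Therefore \(\int_{A_j} \abs{\D u}^m \to 0\) and, by
H\"older's inequality, \(\mathbf{1}_{A_j} \D v_j \rightharpoonup 0\), so that
\(\mathbf{1}_{\M \setminus A_j} \D v_j \rightharpoonup \D u\) in \(\Leb^m\). By weak lower
semicontinuity of the norm,
\begin{equation}
\label{eq_splitting}
 \limsup_{j \to \infty} \int_{A_j} \abs{\D v_j - \D u}^m
 = L - \liminf_{j \to \infty} \int_{\M \setminus A_j} \abs{\D v_j}^m
 \le L - \int_\M \abs{\D u}^m.
\end{equation}
Combining \eqref{eq_applied} with \eqref{eq_splitting} and letting \(\delta \to 0\), we obtain
\(\int_\M \abs{\D u}^m + \Edisp(u,v) \le L\).
\end{proof}

\section{The heterotopic energy on Sobolev spaces}
\label{sec_sobolev}

The same argument applies to discontinuous maps, once their homotopy classes are defined. We
recall two known facts for this purpose.

First, \(\Sob(\M,\N)\) embeds continuously in \(\VMO(\M,\N)\). The path components of the latter
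space are open, and each contains exactly one homotopy class of continuous maps
\cite[Example 1 and Lemmas A.19--A.21]{BrezisNirenberg}. By Lemma~\ref{lem_invariance},
\(\Edisp\) thus extends to \(\VMO\) maps through their continuous representatives.

Second, let \(u \in \Sob(\M,\N)\), and let \(\bar{u}_r(x)\) be its average over \(B_r(x)\)
against a standard smooth mollifying kernel. For small \(r\), the map
\(u_r \coloneqq \Pi \circ \bar{u}_r\) is defined and smooth, and \(u_r \to u\) in \(\Sob\) as
\(r \to 0\) \cite[\S 4]{SchoenUhlenbeck}; see also \cite{BrezisNirenberg}. In particular
\(u_r \simeq u\) for small \(r\). Allowing all Sobolev competitors in \(\Ehet\), as in
\cite[Definition 2.6]{DVS}, therefore does not change the infimum.

\begin{theorem}
The identity \eqref{eq_main} holds for all \(u \in \Sob(\M,\N)\) and \(v \in \VMO(\M,\N)\). Both
sides are finite if and only if continuous representatives of \(u\) and \(v\) are homotopic on
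\(\M^{m-1}\).
\end{theorem}

\begin{proof}
We may take \(v\) continuous. The upper estimate follows from Proposition~\ref{prop_upper} applied
to \(u_r\) and a diagonal argument. The last assertion will follow from
Proposition~\ref{prop_finite}.

For the lower estimate, let \(v_j\), \(L\) and \(\delta\) be as in the proof of
Theorem~\ref{thm_main}, and set \(\omega(r) \coloneqq \sup_{a \in \M} \int_{B_{3r}(a)} \abs{\D u}^m\),
which tends to \(0\) with \(r\). Since \(\abs{u - u_r(x)} \le 2\abs{u - \bar{u}_r(x)}\), the
Poincar\'e inequality on \(B_{3r}(a)\) gives
\[
 \frac{1}{r^m} \int_{B_{2r}(a)} \abs{u - u_r(x)}^m \le C\omega(r)
 \qquad \text{for every } x \in B_{2r}(a).
\]
Using the triangle inequality, and then Morrey's inequality on each sphere, we deduce that
\[
 \sup_{B_{2r}(a)} \abs{u_r - u_r(a)}^m \le C\omega(r)
 \qquad\text{and}\qquad
 \frac{1}{r} \int_r^{2r} \norm{u - u_r(a)}_{\Leb^\infty(\partial B_s(a))}^m \,\mathrm{d}s
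 \le C\omega(r).
\]
Hence, for small \(r\) and every \(a\), we have \(\abs{u_r - u_r(a)} \le \delta/4\) in
\(B_{2r}(a)\), and the radii \(s \in (r,2r)\) with
\(\norm{u - u_r}_{\Leb^\infty(\partial B_s(a))} \le \delta/2\) form a set of positive measure. We
cover \(\M\) by finitely many balls \(B_r(a_i)\) and apply Lemma~\ref{lem_spheres} with these sets
of radii. This shows that the pair \((u_r,v_j)\) satisfies the assumptions of
Proposition~\ref{prop_key} for infinitely many \(j\).

After passing to a subsequence of \((v_j)\), we thus have \(r_j \to 0\) such that
\[
 \Edisp(u,v) = \Edisp(u_{r_j},v_j) \le (1 + C\delta) \int_{A_j} \abs{\D v_j - \D u_{r_j}}^m,
 \qquad A_j \coloneqq \{\abs{v_j - u_{r_j}} > \delta\}.
\]
The measure of \(A_j\) tends to \(0\) and \(\D u_{r_j} \to \D u\) in \(\Leb^m\), so we conclude by
\eqref{eq_splitting} as before.
\end{proof}

\end{document}
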